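\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\def\A{\mathsf{O}}
\def\B{\mathsf{P}}
\def\OP{\mathsf{OP}}
\def\Sp{\mathsf{Sp}}
\def\Ssp{\mathsf{Ssp}}
\def\cS{\mathcal{S}}
\def\cont{\mathfrak{c}}
\def\dom{\operatorname{dom}}
\def\rs{{\restriction}}
\def\ssp{selectively sequentially pseudocompact}

\begin{document}
\title{Separating all the compactness properties defined by open-point games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open-point game of Dorantes-Aldama and Shakhmatov gives rise to a chain of five compactness properties. Two of the four implications in this chain were known to be strict. We prove in ZFC that all four are strict; in particular, the game need not be determined. Examples exist among locally compact first countable spaces of cardinality $\cont$, among the groups $C_p(Y,H)$ for every non-trivial compact group $H$, and, for the sequential version of the game, among compact spaces. We also construct an $\omega$-bounded group without a dense relatively sequentially compact subspace. Finally, it is consistent relative to large cardinals that some pseudocompact Boolean group admits no countably pracompact group topology.
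\end{abstract}

\maketitle

{\em Throughout, ``space'' means ``Tychonoff space''.}

Sequences and rounds of games are indexed by $\omega=\{0,1,\dots\}$, and $\cont$ is the cardinality of the continuum. For a finite sequence $t$, we write $|t|$ for its length and $t^\frown a$ for its extension by $a$.

\section{Introduction}

The following notions come from \cite{DS}.

\begin{definition}
A {\em topological property of sequences\/} $\cS$ singles out a set of sequences in each space, in such a way that a sequence having $\cS$ in a subspace of $X$ has $\cS$ in $X$.
\begin{itemize}
\item[(i)] In round $n$ of the game $\OP(X,\cS)$, Player $\A$ plays a non-empty open set $U_n\subseteq X$ and Player $\B$ plays a point $x_n\in U_n$. The winner is $\B$ if $(x_n)$ has $\cS$, and $\A$ otherwise.
\item[(ii)] The game is called $\Ssp(X)$ when $\cS$ is ``having a convergent subsequence'', and $\Sp(X)$ when $\cS$ is ``having an accumulation point''.
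\item[(iii)] A strategy is {\em stationary\/} if it uses only the opponent's latest move.
\item[(iv)] $X$ is {\em selectively $\cS$\/} if each sequence $(U_n)$ of non-empty open sets admits a choice $x_n\in U_n$ such that $(x_n)$ has $\cS$. For the two properties in (ii), one says {\em \ssp\/} and {\em selectively pseudocompact}, respectively.
\end{itemize}
\end{definition}

We call $\cS$ {\em intermediate\/} if it follows from having a convergent subsequence and implies having an accumulation point. Diagram~1 shows the chain studied in \cite{DS}. Its last arrow needs a mild assumption on $\cS$, which holds for $\Ssp$ and $\Sp$ \cite[Proposition 4.5]{DS}.
\[
\begin{array}{lc}
(A_1)&\B\text{ has a stationary winning strategy}\\
&\downarrow{\scriptstyle(c_1)}\\
(A_2)&\B\text{ has a winning strategy}\\
&\downarrow{\scriptstyle(c_2)}\\
(A_3)&\A\text{ has no winning strategy}\\
&\downarrow{\scriptstyle(c_3)}\\
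(A_4)&\A\text{ has no stationary winning strategy}\\
&\downarrow{\scriptstyle(c_4)}\\
(A_5)&X\text{ is selectively }\cS
\end{array}
\]
\begin{center}Diagram 1.\end{center}
\medskip

By \cite[Theorem 4.4]{DS}, $(A_1)$ holds if and only if $X$ has a dense subset all of whose sequences have $\cS$ in $X$. For $\Sp$, this condition is known as {\em countable pracompactness}.

\begin{definition}
Let $1\le i\le4$. A space $X$ has {\em type $i$\/} if $(A_{i+1})$ holds for $\Ssp(X)$ while $(A_i)$ fails for $\Sp(X)$.
\end{definition}

Each $(A_i)$ is preserved when $\cS$ is weakened. Hence a single space of type $i$ shows that arrow $(c_i)$ is irreversible for all intermediate $\cS$ at once.

The main example of Dorantes-Aldama and Shakhmatov \cite[Theorem 8.1]{DS} is a locally compact first countable space of type~1. It has cardinality greater than $\cont$, and it combines a construction of Berner \cite{Be} with Raghavan's van Douwen MAD family \cite{R}. A space of type~4 is due to Hirata; see \cite[Remark 9.3]{DS}. Question 10.1 of \cite{DS} asks whether $(c_2)$ and $(c_3)$ are reversible. Question 10.2 asks whether any of the four arrows is reversible for compact spaces, topological groups or function spaces. For groups, Tomita and Trianon-Fraga \cite{TT} showed that $(A_5)$ does not imply $(A_1)$ in the game $\Sp$. Our main result separates every pair of the five conditions in each of these classes.

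\begin{theorem}\label{main}
For each $i\in\{1,2,3,4\}$, the following hold in ZFC.
\begin{itemize}
\item[(a)] There is a locally compact, first countable, zero-dimensional space of cardinality $\cont$ and of type $i$.
\item[(b)] There is a zero-dimensional compact space $K$ such that $(A_{i+1})$ holds and $(A_i)$ fails for $\Ssp(K)$.
\item[(c)] There is a zero-dimensional space $Y$ such that, for every non-trivial compact group $H$, the dense subgroup $C_p(Y,H)$ of $H^Y$ has type $i$.
\end{itemize}
For $i\le3$, the spaces in (a) and (b) have countable $\pi$-bases.
\end{theorem}

In (a), the cardinality is the least possible, and a countable $\pi$-base is impossible for $i=4$ (Remark~\ref{sharp}). In (b), one cannot use $\Sp$, since $\B$ wins every play of $\Sp$ on a compact space. The same applies to all the properties listed in \cite[Example 2.4]{DS} other than that of $\Ssp$. Selective sequential pseudocompactness is productive \cite{DS1}, so (c) also gives, in ZFC, a group that is not countably pracompact although all its powers are selectively pseudocompact. Such a group was obtained in \cite{TT} from a selective ultrafilter.

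The paper is organized as follows. Section~\ref{sec:tree} attaches a locally compact space and a compact space to a labelled tree, and Section~\ref{sec:four} uses them to prove (a) and (b). Sections~\ref{sec:cp} and~\ref{sec:cpfour} prove (c). Section~\ref{sec:bounded} gives a negative answer to \cite[Question 10.3]{DS} on $\omega$-bounded groups. Section~\ref{sec:card} gives a consistent negative answer to \cite[Question 10.4]{DS} on group topologies. Section~\ref{sec:open} records what we leave open.

\section{Two spaces associated with a labelled tree}\label{sec:tree}

A set $A$ {\em splits\/} $J$ if both $J\cap A$ and $J\setminus A$ are infinite. We use the base tree theorem of Balcar, Pelant and Simon \cite{BPS}; see also \cite[Section 6]{Bl}. It provides a family $\mathcal T$ of infinite subsets of $\omega$ with three properties:
\begin{itemize}
\item any two members are almost disjoint or comparable under almost inclusion $\subseteq^*$;
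\item each member is almost contained in fewer than $\mathfrak h$ members;
\item each infinite subset of $\omega$ almost contains a member.
\end{itemize}
Here $\mathfrak h\le\min\{\mathfrak b,\mathfrak s\}$, where $\mathfrak b$ and $\mathfrak s$ are the bounding and splitting numbers. By the third property, every infinite subset of $\omega$ is split by a member of $\mathcal T$.

\begin{lemma}\label{basetree}
There are functions $h_A:\omega\to\omega$, for $A\in\mathcal T$, such that for every infinite $J\subseteq\omega$ and every $f:J\to\omega$, some infinite $J'\subseteq J$ is split by none of the sets
\[
S_A=\{n\in A\cap J: f(n)\ge h_A(n)\},\qquad A\in\mathcal T.
\]
\end{lemma}
\begin{proof}
List the pairs $(J,f)$ as $(J_\xi,f_\xi)$, $\xi<\cont$. Each $J_\xi$ contains $\cont$ pairwise almost disjoint infinite sets, so it almost contains $\cont$ members of $\mathcal T$. Thus we can choose pairwise distinct $A_\xi\in\mathcal T$ with $A_\xi\subseteq^*J_\xi$. For $A\in\mathcal T$, fewer than $\mathfrak b$ indices $\xi$ satisfy $A\subseteq^*A_\xi$. Choose $h_A$ so that, for each such $\xi$, we have $h_A(n)>f_\xi(n)$ for almost all $n\in J_\xi$.

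Let $(J,f)=(J_\xi,f_\xi)$. If $A\subseteq^*A_\xi$ or $A\cap A_\xi$ is finite, then $S_A\cap A_\xi$ is finite. Fewer than $\mathfrak s$ sets $A$ remain, so the corresponding sets $S_A$ leave some infinite $J'\subseteq A_\xi\cap J$ unsplit.
\end{proof}

Let $C=2^\omega$ be the Cantor set.

\begin{definition}
A {\em scheme\/} consists of a set $\Lambda$ with $2\le|\Lambda|\le\cont$, a set $B\subseteq\Lambda^\omega$ and, for every $b\in B$, a function $g_b:T_b\to C$ defined on an infinite set $T_b$ of initial segments of $b$. We give $T=\Lambda^{<\omega}$ the discrete topology and put
\[
M=C\times T,\qquad \Gamma_b=\{(g_b(t),t):t\in T_b\}.
\]
The sets $C\times\{t\}$ are called {\em fibres}.
\end{definition}

Note that $T_b\cap T_{b'}$ is finite for $b\ne b'$. The space $X$ below is in the spirit of the Mr\'owka-type spaces of \cite{Be,DS}.

\begin{theorem}\label{realize}
For every scheme there are zero-dimensional spaces $X$ and $K$, both containing $M$ as a dense open subspace, such that:
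\begin{itemize}
\item[(i)] $X$ is locally compact and first countable, $|X|=\cont$, and $K$ is compact;
\item[(ii)] a sequence in $M$ with only finitely many terms in each $\Gamma_b$ has a convergent subsequence both in $X$ and in $K$;
\item[(iii)] an injective sequence in $\Gamma_b$ has no accumulation point in $X$ and no convergent subsequence in $K$.
\end{itemize}
\end{theorem}
\begin{proof}
For $t\in T_b$ and $k\in\omega$, let $R_b(t,k)$ be the compact open set of all $(c,t)$ such that $c$ first differs from $g_b(t)$ at coordinate $k$.

Fibres are compact and metrizable. So, after passing to a subsequence, it suffices to verify (ii) for sequences $(c_n,t_n)$ with pairwise distinct $t_n$ that are of one of two kinds:
\begin{itemize}
\item[($\alpha$)] the set $\{t_n:n\in\omega\}$ has finite intersection with every $T_b$;
\item[($\beta$)] for some $b\in B$ and some numbers $k_n$, we have $t_n\in T_b$ and $(c_n,t_n)\in R_b(t_n,k_n)$ for all $n$.
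\end{itemize}

{\em Construction of $X$.} Among the countably infinite subsets of $T$ having finite intersection with every $T_b$, take a maximal almost disjoint family $\mathcal A$ (possibly empty). For $b\in B$, take a maximal almost disjoint family $\mathcal F_b$ among the infinite partial functions from $T_b$ to $\omega$, viewed as sets of pairs. Let $\mathcal W$ consist of the sets
\[
C\times A\quad(A\in\mathcal A)\qquad\text{and}\qquad\bigcup_{t\in\dom f}R_b(t,f(t))\quad(b\in B,\ f\in\mathcal F_b).
\]
These sets are clopen in $M$, and $|\mathcal W|\le\cont$. The intersection of two distinct members meets only finitely many fibres, and each member has finite intersection with each $\Gamma_b$.

Form $X$ by adding to the open subspace $M$ a point $p_W$ for each $W\in\mathcal W$, with basic neighbourhoods $\{p_W\}\cup(W\setminus(C\times F))$, where $F\subseteq T$ is finite. These neighbourhoods are compact and $X$ is Hausdorff. Hence $X$ is zero-dimensional and satisfies (i). The fibres and the sets $\{p_W\}\cup W$ form an open cover of $X$ whose members have finite intersection with $\Gamma_b$; this gives (iii). By maximality of $\mathcal A$ and $\mathcal F_b$, a sequence of kind ($\alpha$) or ($\beta$) has infinitely many terms in some $W\in\mathcal W$. These terms converge to $p_W$, which gives (ii).

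{\em Construction of $K$.} For $b\in B$ and $A\in\mathcal T$, use Lemma~\ref{basetree} to define a clopen subset of $M$ by
\[
W_{b,A}=\{(c,t): t\in T_b,\ |t|\in A,\ c\rs h_A(|t|)=g_b(t)\rs h_A(|t|)\}.
\]
Let $K$ be the Stone space of the algebra of subsets of $M$ generated by these sets and the compact open sets. Then $M$ is a dense open subspace of $K$. A sequence in $M$ converges in $K$ exactly when each generator contains finitely many or almost all of its terms.

Since $W_{b,A}\cap\Gamma_b=\{(g_b(t),t):t\in T_b,\ |t|\in A\}$ and every infinite subset of $\omega$ is split by some $A\in\mathcal T$, we get (iii). A sequence of kind ($\alpha$) has finitely many terms in each generator, so it converges. For a sequence of kind ($\beta$), only the generators $W_{b,A}$ with the given $b$ can contain infinitely many terms. Moreover, $(c_n,t_n)\in W_{b,A}$ if and only if $|t_n|\in A$ and $k_n\ge h_A(|t_n|)$. Lemma~\ref{basetree}, applied to the function $|t_n|\mapsto k_n$, yields a convergent subsequence.
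\end{proof}

\begin{lemma}\label{select}
Let $Z$ be either of the spaces $X$ and $K$ from Theorem~\ref{realize}.
\begin{itemize}
\item[(i)] If a sequence in $M$ has no convergent subsequence in $Z$, then almost all its terms lie in a union of finitely many sets $\Gamma_b$.
\item[(ii)] Suppose that $z_n\ne z'_n$ lie in the same fibre for every $n$. Then one can choose a point from each pair $\{z_n,z'_n\}$ so that the resulting sequence has a convergent subsequence in $Z$.
\item[(iii)] $Z$ is \ssp.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Each fibre contains only finitely many terms. Let $B'$ be the set of all $b\in B$ such that $\Gamma_b$ contains infinitely many terms.

Suppose that $B'$ is infinite. Then it has an infinite discrete subset in $\Lambda^\omega$, so there are $b_j\in B'$, $j\in\omega$, with pairwise incomparable initial segments $u_j$. For each $j$, pick a term in $\Gamma_{b_j}$ whose second coordinate extends $u_j$. Each $\Gamma_b$ contains at most one of the chosen terms, contrary to Theorem~\ref{realize}(ii). So $B'$ is finite. By Theorem~\ref{realize}(ii) again, only finitely many terms lie outside $\bigcup_{b\in B'}\Gamma_b$.

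(ii) We may pass to a subsequence and assume that the fibres $C\times\{t_n\}$ containing the pairs are distinct, since otherwise one fibre occurs infinitely often. If each $T_b$ contains only finitely many $t_n$, any choice works by Theorem~\ref{realize}(ii). Otherwise, keep the infinitely many $n$ with $t_n$ in a fixed $T_b$, and choose points outside $\Gamma_b$. Theorem~\ref{realize}(ii) applies to these points.

(iii) Every non-empty open subset of $Z$ contains two points of one fibre, so (ii) applies.
\end{proof}

\section{Locally compact and compact examples for the four arrows}\label{sec:four}

Say that a scheme has {\em type $i$\/} if $(A_{i+1})$ holds for $\Ssp(X)$ and $\Ssp(K)$, while $(A_i)$ fails for $\Sp(X)$ and $\Ssp(K)$. Below, $Z$ denotes either $X$ or $K$. By Theorem~\ref{realize}(iii), Player $\A$ wins every play of $\Sp(X)$ or $\Ssp(K)$ in which the moves of $\B$ enumerate some $\Gamma_b$ without repetition. Except in Theorem~\ref{s1}, $T_b$ consists of all the initial segments of $b$.

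\begin{theorem}\label{s1}
There is a scheme of type 1 with $\Lambda=2$.
\end{theorem}
\begin{proof}
Let $B=2^\omega$, and list all functions from $T$ to $C$ as $d_b$, $b\in B$. Fix a map $\nu:C\to\omega$ such that each $\nu^{-1}(n)$ is dense. Choose $T_b$ so that $\{\nu(d_b(t)):t\in T_b\}$ has asymptotic density zero. This is possible: if $\nu\circ d_b$ is bounded along $b$, take all initial segments; otherwise take segments at which its values grow exponentially. Let $g_b=d_b\rs T_b$.

In round $n$, let $\B$ choose a point $(c,t)\in M$ with $\nu(c)=n$. If he lost $\Ssp(Z)$, then by Lemma~\ref{select}(i) a cofinite subset of $\omega$ would be covered by finitely many sets of density zero. So this strategy is winning.

A dense subset of $Z$ meets every fibre. Hence it contains $\{(d_b(t),t):t\in T\}\supseteq\Gamma_b$ for some $b\in B$. Therefore $(A_1)$ fails for $\Sp(X)$ and $\Ssp(K)$.
\end{proof}

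The next proof uses a Bernstein set, a classical source of undetermined games.

\begin{theorem}\label{s2}
There is a scheme of type 2 with $\Lambda=2$.
\end{theorem}
\begin{proof}
Let $B\subseteq2^\omega$ be a set of size $\cont$ containing no Cantor set. List all functions from $T$ to $C$ as $d_b$, $b\in B$, and let $g_b=d_b\rs T_b$.

\begin{claim}
$\B$ has no winning strategy in $\Sp(X)$ or in $\Ssp(K)$.
\end{claim}
\begin{proof}
Given a strategy $\tau$ for $\B$, define $d:T\to C$ by
\[
(d(t),t)=\tau(C\times\{t\rs0\},\,C\times\{t\rs1\},\dots,C\times\{t\}).
\]
Then $d=d_b$ for some $b\in B$. If $\A$ plays $C\times\{b\rs n\}$ in round $n$, the replies of $\tau$ enumerate $\Gamma_b$.
\end{proof}

\begin{claim}
$\A$ has no winning strategy in $\Ssp(Z)$.
\end{claim}
\begin{proof}
Suppose that $\sigma$ is such a strategy. Fix a countable dense set $D\subseteq M$. The sequences in $D$ that are legal replies to $\sigma$ form a closed subset $\Pi$ of $D^\omega$, where $D$ is taken discrete. Let $A$ be the set of all $b\in2^\omega$ such that, for some $((c_n,t_n))_n\in\Pi$, infinitely many initial segments of $b$ occur among the $t_n$. This set is analytic.

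We have $A\subseteq B$. Indeed, for $b\in A\setminus B$, the terms lying over distinct initial segments of $b$ would have a convergent subsequence by Theorem~\ref{realize}(ii). Since an uncountable analytic set contains a Cantor set, $A\subseteq\{b_j:j\in\omega\}$ for some $b_j\in B$.

Each $\Gamma_b$ is closed and nowhere dense in $M$. So $\B$ can reply to $\sigma$ in round $n$ with a point of $D\setminus\bigcup_{j\le n}\Gamma_{b_j}$. Since $\sigma$ is winning, the resulting sequence visits each fibre finitely often. Hence it has only finitely many terms in $\Gamma_b$ when $b\in B\setminus A$. By construction, the same holds when $b\in A$. This contradicts Theorem~\ref{realize}(ii).
\end{proof}
The two claims prove the theorem.
\end{proof}

\begin{theorem}\label{s3}
There is a scheme of type 3 with $\Lambda=2$.
\end{theorem}
\begin{proof}
Fix a bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$ with $\langle m,k\rangle\ge m$. Let $B=2^\omega$ and
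\[
g_b(b\rs m)(k)=b(\langle m,k\rangle).
\]
Player $\A$ plays the fibres $C\times\{t_n\}$, starting with $t_0=\emptyset$. After the reply $(c_n,t_n)$, he writes $n=\langle m,k\rangle$ and puts $t_{n+1}=t_n{}^\frown c_m(k)$. This is possible as $m\le n$. For $b=\bigcup_nt_n$ we get $g_b(t_m)=c_m$ for all $m$. So this strategy wins $\Sp(X)$ and $\Ssp(K)$.

Now let $\sigma$ be a stationary strategy for $\A$ in $\Ssp(Z)$. Fix a countable base $\mathcal U$ of $M$ consisting of non-empty subsets of fibres. For $z\in M$, choose $U(z)\in\mathcal U$ with $U(z)\subseteq\sigma(z)$. Choose $U_0\in\mathcal U$ inside the opening move of $\sigma$. Given $U_n\in\mathcal U$, which is uncountable, pick distinct $z_n,z'_n\in U_n$ with $U(z_n)=U(z'_n)$, and call this common set $U_{n+1}$. Every choice from the pairs $\{z_n,z'_n\}$ is a legal sequence of replies to $\sigma$. By Lemma~\ref{select}(ii), one of them defeats $\sigma$.
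\end{proof}

\begin{theorem}\label{s4}
There is a scheme of type 4.
\end{theorem}
\begin{proof}
Let $\Lambda=C$, $B=C^\omega$ and $g_b(b\rs n)=b(n)$. Player $\A$ opens with $C\times\{\emptyset\}$ and answers $(c,t)$ with $C\times\{t^\frown c\}$. This strategy is stationary, and it forces $\B$ to enumerate some $\Gamma_b$. Condition $(A_5)$ holds by Lemma~\ref{select}(iii).
\end{proof}

When $\Lambda=2$, a countable base of $M$ is a $\pi$-base of $Z$. Thus Theorems \ref{s1}--\ref{s4} prove parts (a) and (b) of Theorem~\ref{main}, together with its last sentence.

\begin{remark}\label{sharp}
(i) In a locally compact space of cardinality less than $\cont$, the isolated points are dense. Applying $(A_5)$ to singletons then gives $(A_1)$. So no such space has any of the four types.

(ii) No first countable space with a countable $\pi$-base $\mathcal U$ has type~4. Suppose that such a space satisfies $(A_5)$; then it is pseudocompact, hence Baire. Given a stationary strategy $\sigma$ for $\A$, choose $U(z)\in\mathcal U$ inside $\sigma(z)$ for every $z$, and let $U_0$ be the opening move. The Baire property gives, recursively, non-empty open sets $V_n\subseteq U_n$ and sets $U_{n+1}\in\mathcal U$ such that $D_n=\{z\in V_n:U(z)=U_{n+1}\}$ is dense in $V_n$. The sequence $(V_n)$ is not locally finite. By first countability, some choice $z_n\in D_n$ has a convergent subsequence, and it defeats $\sigma$.
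\end{remark}

\section{Playing the game on function spaces}\label{sec:cp}

In this section and the next, $H$ is a non-trivial compact group. Compact groups are dyadic \cite[Theorem 4.1.7]{AT}, so $H$ is a continuous image of a Cantor cube. Let $D\subseteq H$ be the image of the set of points with countable support. Then $D$ is dense, and every countable subset of $D$ lies in a compact metrizable subset of $D$. Fix $h_0\in D$ and a continuous $\varphi:H\to[0,1]$ taking both values $0$ and $1$. Put
\[
O_0=\varphi^{-1}([0,1/3)),\qquad O_1=\varphi^{-1}((2/3,1]).
\]

Let $Y$ be zero-dimensional and $G=C_p(Y,H)$. A {\em demand\/} is a function from a finite subset of $Y$ to $D$. For each non-empty open $U\subseteq G$, fix a demand $p_U$ all of whose continuous extensions belong to $U$.

Suppose that $y_0,y_1,\dots$ is a finite or infinite list of distinct points of $Y$, and that $E_k$ is a clopen neighbourhood of $y_k$ missing $y_0,\dots,y_{k-1}$. Assume that the family $\{E_k\}$ is locally finite. For an $H$-valued function $p$ defined on an initial segment of the list, or on the whole list, put
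\begin{equation}\label{ext}
x_p(y)=\begin{cases}p(y_k)&\text{if $k$ is the largest index with $y_k\in\dom p$ and $y\in E_k$},\\ h_0&\text{if there is no such index.}\end{cases}
\end{equation}
The function $x_p$ is locally constant and extends $p$.

\begin{lemma}\label{lf}
In this situation, let $p_n$ be demands whose domains are initial segments increasing to the whole list. Then $(x_{p_n})$ has a convergent subsequence in $G$.
\end{lemma}
\begin{proof}
All the values of the $p_n$ lie in a compact metrizable set. So we may assume that $p_n(y_k)$ converges to some $p(y_k)$ for each $k$. Each $y\in Y$ belongs to only finitely many $E_k$, whence $x_{p_n}(y)\to x_p(y)$.
\end{proof}

We now describe the spaces $Y$ used for the first three arrows. Recall that in a {\em $P$-space\/} countable intersections of open sets are open.

\begin{definition}\label{YQ}
Let $Q$ be a zero-dimensional $P$-space, $B\subseteq Q$ a set of isolated points, $R=Q\setminus B$ and $\ell:R\to\omega$. Put
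\[
Y=\{(q,i):q\in R,\ i\le\ell(q)\}\cup(B\times\omega\times\omega_1)\cup\{\infty_b:b\in B\},
\]
and let $\pi:Y\to Q$ be the natural projection, with $\pi(\infty_b)=b$. For $V\subseteq Q$ and $i\in\omega$, put
\[
V^i=\{(q,i)\in Y:q\in V\cap R\}\cup((V\cap B)\times\{i\}\times\omega_1).
\]
The points $(b,i,\xi)$ are isolated. Basic neighbourhoods of $(q,i)$ are the sets $V^i$, where $V$ is a clopen neighbourhood of $q$. Basic neighbourhoods of $\infty_b$ are the sets
\[
\{\infty_b\}\cup\{(b,i,\xi):i\ge n,\ \xi\ge\alpha\},\qquad n\in\omega,\ \alpha<\omega_1.
\]
\end{definition}

All these basic sets are clopen, and they separate points. So $Y$ is zero-dimensional, and $\pi$ is continuous. Until the end of the proof of Lemma~\ref{obstruct}, $Y$ is a space of this form.

We define {\em canonical replies\/} of $\B$ to a sequence of open sets as follows. He keeps a finite list $y_0,\dots,y_m$. Facing an open set $U$, he appends the points of $\dom p_U$ that are not yet listed. We say that the points of $R\cap\pi(\dom p_U)$ are {\em called\/} in this round. When $q$ is called for the first time, $\B$ selects a clopen neighbourhood $V_q$ of $q$ in $Q$. For each new $y_k$, he takes a clopen neighbourhood $E_k$ missing the earlier points of the list, such that
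\[
E_k\subseteq V_q^i\ \text{ if }y_k=(q,i),\qquad E_k=\{y_k\}\ \text{ if }y_k=(b,i,\xi),\qquad E_k\subseteq\pi^{-1}(b)\ \text{ if }y_k=\infty_b.
\]
He extends $p_U$ by the value $h_0$ to a demand $p$ on the current list, and replies with $x_p\in U$. The sets $V_q$ are his only free choices; all other choices are made by fixed well-orderings.

\begin{lemma}\label{canon}
If the family $\{V_q\}$ is point-finite in $Q$, then the sequence of canonical replies has a convergent subsequence. Furthermore, $G$ is $G_\delta$-dense in $H^Y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lf}, the first assertion follows once $\{E_k\}$ is shown to be locally finite. Let $y\in Y$ and $u=\pi(y)$. Since $Q$ is a $P$-space, $u$ has a neighbourhood $V$ that meets only those $V_q$ which contain $u$, and contains no point $\pi(y_k)\in B\setminus\{u\}$. Each $q\in R$ has finitely many preimages. So $\pi^{-1}(V)$ meets only finitely many $E_k$, apart from singletons of the form $\{(u,i,\xi)\}$. The latter occur only if $u\in B$. In that case, either $y$ is isolated, or $y=\infty_u$ has a neighbourhood missing all these countably many singletons.

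The points of a countable subset of $R$ have pairwise disjoint clopen neighbourhoods. Hence the preceding argument gives a locally finite family $\{E_k\}$ for any countable list in $Y$. By \eqref{ext}, every $H$-valued function on a countable subset of $Y$ extends continuously to $Y$. This proves the second assertion.
\end{proof}

For $q\in R$, consider the non-empty open set
\[
U_q=\{x\in G: x(q,i)\in O_{i\bmod2}\text{ for all }i\le\ell(q)\}.
\]
For $x\in U_q$, fix a neighbourhood $V(x,q)$ of $q$ in $Q$ such that $x$ maps $V(x,q)^i$ into $O_{i\bmod 2}$ for all $i\le\ell(q)$.

\begin{lemma}\label{obstruct}
Suppose that $\ell(q_n)=n$ and $x_n\in U_{q_n}$ for all $n$, and that some $b\in B$ belongs to every $V(x_n,q_n)$. Then $(x_n)$ has no accumulation point in $G$.
\end{lemma}
\begin{proof}
We have $x_n(b,i,\xi)\in O_{i\bmod2}$ for $n\ge i$. So an accumulation point $x$ maps every $(b,i,\xi)$ into the closure of $O_{i\bmod2}$. By continuity, $x(\infty_b)$ lies in the closures of both $O_0$ and $O_1$, which are disjoint.
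\end{proof}

The last lemma of this section allows $\B$ to erase the memory of a stationary strategy.

\begin{lemma}\label{forget}
Let $Z$ be a $G_\delta$-dense subspace of a dyadic compact space, and let $\Delta$ assign to each $z\in Z$ a finite subset of a set $I$. Then there is a countable $I_0\subseteq I$ such that $\{z\in Z:\Delta(z)\cap F=\emptyset\}$ is dense for every finite $F\subseteq I\setminus I_0$.
\end{lemma}
\begin{proof}
Otherwise we can recursively choose pairwise disjoint finite sets $F_\alpha\subseteq I$ and non-empty open sets $U_\alpha\subseteq Z$, for $\alpha<\omega_1$, such that $\Delta(z)$ meets $F_\alpha$ whenever $z\in U_\alpha$. By the $\Delta$-system lemma, among any $\omega_1$ non-empty open subsets of a Cantor cube, infinitely many have a common point. This passes to continuous images and then to $G_\delta$-dense subspaces. So some $z\in Z$ lies in infinitely many $U_\alpha$, and $\Delta(z)$ is infinite, a contradiction.
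\end{proof}

\section{Function spaces for the four arrows}\label{sec:cpfour}

The four theorems of this section prove Theorem~\ref{main}(c). None of the spaces $Y$ depends on $H$.

\begin{theorem}
There is a zero-dimensional $Y$ such that $C_p(Y,H)$ has type 1.
\end{theorem}
\begin{proof}
Apply Definition~\ref{YQ} to the subspace $Q=\{\alpha<\omega_2:\operatorname{cf}\alpha\ne\omega\}$ of the ordered space $\omega_2$. Let $R$ be the set of ordinals of cofinality $\omega_1$ in $Q$, and let $B=Q\setminus R$. Choose $\ell$ so that every $\ell^{-1}(n)$ is stationary in $\omega_2$.

Let $\B$ reply canonically, treating the newly called points one at a time. For such a point $q$, he takes $V_q=(\beta,q]\cap Q$, where $\beta<q$ is at least as large as all previously treated points below $q$. If $q$ is treated before $q'$ and $V_q\cap V_{q'}\ne\emptyset$, then $q'<q$. As there is no infinite decreasing sequence of ordinals, $\{V_q\}$ is point-finite. By Lemma~\ref{canon}, $\B$ wins $\Ssp(G)$.

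Let $E$ be dense in $G$. For $q\in R$, choose $x_q\in E\cap U_q$ and $\beta_q<q$ with $(\beta_q,q]\cap Q\subseteq V(x_q,q)$. By the pressing down lemma, $\beta_q$ has a constant value $\gamma_n$ on an unbounded subset of $\ell^{-1}(n)$. Take a successor ordinal $b$ with $\sup_n\gamma_n<b<\omega_2$. Then take $q_n>b$ with $\ell(q_n)=n$ and $\beta_{q_n}=\gamma_n$. By Lemma~\ref{obstruct}, the sequence $(x_{q_n})$ in $E$ has no accumulation point. So $(A_1)$ fails for $\Sp(G)$.
\end{proof}

For the next two theorems, let $S$ be a set of countable limit ordinals. Let $R$ be the tree of finite strictly increasing sequences in $\omega_1$, with $\ell(s)=|s|$. Let $B$ be the set of strictly increasing $b\in\omega_1^\omega$ with $\sup b\in S$. Topologize $Q=R\cup B$ by making the points of $B$ isolated and giving $s\in R$ the basic neighbourhoods
\[
N(s,\beta)=\{s\}\cup\{u\in Q:s\subsetneq u,\ u(|s|)\ge\beta\},\qquad\beta<\omega_1.
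\]
These sets and the singletons of $B$ are clopen, and $Q$ is a zero-dimensional $P$-space. Denote by $Y_S$ the space given by Definition~\ref{YQ}.

\begin{theorem}
If $S$ and $\omega_1\setminus S$ are stationary, then $C_p(Y_S,H)$ has type 2.
\end{theorem}
\begin{proof}
Let $\tau$ be a strategy for $\B$. For $s\in R$, put $x_s=\tau(U_{s\rs0},\dots,U_s)$ and choose $\beta_s$ with $N(s,\beta_s)\subseteq V(x_s,s)$. There is $\delta\in S$ such that $\beta_s<\delta$ for all $s\in R\cap\delta^{<\omega}$. Choose a strictly increasing sequence $b$ with supremum $\delta$ such that $b(n)\ge\beta_{b\rs n}$ for all $n$. Then $b\in B$. By Lemma~\ref{obstruct}, the moves $U_{b\rs n}$ defeat $\tau$ in $\Sp(G)$.

Let $\sigma$ be a strategy for $\A$. Given countable ordinals $\beta_0,\beta_1,\dots$, let $\B$ reply canonically, taking $V_s=N(s,\beta_n)$ if $s$ is first called in round $n$. The finite set of nodes called in round $n$ is determined by $\beta_0,\dots,\beta_{n-1}$. Hence there is a countable limit ordinal $\delta\notin S$ such that all called nodes lie in $\delta^{<\omega}$ whenever all $\beta_n<\delta$. Let $(\beta_n)$ increase to $\delta$.

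Suppose that $u\in Q$ belongs to infinitely many $V_s$. These nodes $s$ are initial segments of $u$, so $u\in B$ and $\sup u\le\delta$. They are first called in infinitely many different rounds $n$, so $\sup u\ge\beta_n$ for infinitely many $n$. Thus $\sup u=\delta\notin S$, a contradiction. By Lemma~\ref{canon}, $\B$ defeats $\sigma$ in $\Ssp(G)$.
\end{proof}

\begin{theorem}\label{cp3}
If $S$ is the set of all countable limit ordinals, then $C_p(Y_S,H)$ has type 3.
\end{theorem}
\begin{proof}
Player $\A$ plays $U_{s_n}$ in round $n$, starting with $s_0=\emptyset$. After the reply $x_n$, he chooses $\beta$ with $N(s_n,\beta)\subseteq V(x_n,s_n)$, and takes $s_{n+1}=s_n{}^\frown\xi\in R$ with $\xi\ge\beta$. Lemma~\ref{obstruct}, applied to $b=\bigcup_ns_n$, shows that he wins $\Sp(G)$.

Let $\sigma$ be a stationary strategy for $\A$. For $x\in G$, let $\Delta(x)$ be the finite set of all initial segments of members of $R\cap\pi(\dom p_{\sigma(x)})$. By Lemma~\ref{canon}, $G$ is $G_\delta$-dense in the dyadic space $H^{Y_S}$, so Lemma~\ref{forget} gives a countable set $I_0\subseteq R$. Enlarging it, we may assume that $I_0=R\cap\delta^{<\omega}$ for some $\delta<\omega_1$.

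In round $2n$, let $\B$ choose a legal move $r_n$ such that $\Delta(r_n)$ misses $\bigcup_{j<n}\Delta(r_j)\setminus I_0$. In round $2n+1$, Player $\A$ plays $\sigma(r_n)$. Let $\B$ reply canonically to the sequence of these odd-numbered moves, always taking $V_s=N(s,\delta)$.

Suppose that $u$ belongs to infinitely many $V_s$. Then $u\in B$ and $u$ has an entry $\ge\delta$, so $u$ has a finite initial segment $e\notin I_0$. Infinitely many called nodes extend $e$, whence $e\in\Delta(r_n)$ for infinitely many $n$. This contradicts the choice of the $r_n$. By Lemma~\ref{canon}, the odd-numbered replies have a convergent subsequence, and $\sigma$ loses $\Ssp(G)$.
\end{proof}

\begin{remark}
Berner's space $Z$, which consists of the points of $2^{\omega_1}$ whose support has a largest element, also has type~3. Player $\A$ has a winning strategy in $\Sp(Z)$ by \cite[Theorem 9.1]{DS}. Given a stationary $\sigma$, choose finite partial functions $p_z$ whose extensions in $Z$ lie in $\sigma(z)$. Apply Lemma~\ref{forget} to $\Delta(z)=\dom p_z$, and enlarge $I_0$ to an ordinal $\delta$. Let $\B$ choose $r_n$ in round $2n$ as above. In round $2n+1$, for all but at most one $n$, he can extend $p_{r_n}$ by $1$ at $\delta$ and by $0$ elsewhere. A subsequence of these points converges to a point whose support has maximum $\delta$.
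\end{remark}

For the last arrow we use a pseudocompact space whose countable subsets are closed and $C^*$-embedded. Such spaces go back to Shakhmatov \cite{Sh}; we include a construction.

\begin{theorem}
There is a zero-dimensional $Y$ such that $C_p(Y,H)$ has type 4.
\end{theorem}
\begin{proof}
Since $\cont^\omega=\cont$ and $\operatorname{cf}\cont>\omega$, we can list all countable partial functions from $\cont$ to $2$ as $f_\alpha$, $\alpha<\cont$, with repetitions allowed, so that $\dom f_\alpha\subseteq\alpha$. Define points $y_\alpha$ of the cube $2^\cont$ by
\[
y_\alpha(\beta)=\begin{cases}f_\alpha(\beta)&\text{if }\beta\in\dom f_\alpha,\\ f_\beta(\alpha)&\text{if }\alpha\in\dom f_\beta,\\0&\text{otherwise.}\end{cases}
\]
Then $Y=\{y_\alpha:\alpha<\cont\}$ is $G_\delta$-dense in the cube, and every $2$-valued function on a countable subset of $Y$ is the restriction of a coordinate. Consequently, countable subsets of $Y$ are discrete, and every function from such a subset to $2^\omega$ extends continuously to $Y$. The same holds for functions into $D$, since non-empty compact metrizable spaces are continuous images of $2^\omega$.

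\begin{claim}
$G=C_p(Y,H)$ is \ssp.
\end{claim}
\begin{proof}
Given non-empty open sets $U_n$, let $N=\bigcup_n\dom p_{U_n}$, and extend $p_{U_n}$ by $h_0$ to a function $p_n$ on $N$. Passing to a subsequence, assume that $(p_n)$ converges pointwise to some $f:N\to D$. Extend $f$ to $z\in G$. Choose pairwise disjoint clopen neighbourhoods $E_y$ of the points $y\in N$. Let $x_n(u)=p_n(y)f(y)^{-1}z(u)$ if $u\in E_y$ with $y\in\dom p_{U_n}$, and let $x_n(u)=z(u)$ otherwise. Then $x_n\in U_n$ and $x_n\to z$.
\end{proof}

A $G_\delta$-dense subspace of a Cantor cube is $C$-embedded in it \cite[Chapter 6]{AT}. So, for $x\in G$, the function $\varphi\circ x$ has a continuous extension $\hat x$ to $2^\cont$. Fix a finite $F(x)\subseteq\cont$ such that $|\hat x(u)-\hat x(v)|\le1/4$ whenever $u$ and $v$ agree on $F(x)$.

\begin{claim}\label{osc}
If $z$ is an accumulation point of $(x_n)$ in $G$, then there is $n$ such that $|\hat z(u)-\hat z(v)|<1/3$ whenever $u$ and $v$ agree on $F(x_n)$.
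\end{claim}
\begin{proof}
Let $z$ be the limit of $(x_n)$ along an ultrafilter $\mathcal U$. By $G_\delta$-density, for every $u\in2^\cont$ there is $y\in Y$ at which $\hat z$ and all the $\hat x_n$ take the same values as at $u$. So $\hat z$ is the pointwise $\mathcal U$-limit of $(\hat x_n)$ on the whole cube.

Choose a finite $F$ such that the values of $\hat z$ at points agreeing on $F$ differ by less than $1/12$. There is $F'\subseteq F$ such that $J=\{n:F(x_n)\cap F=F'\}\in\mathcal U$. Suppose that $u$ and $v$ agree on $F'$. Let $w$ agree with $v$ on $F$ and with $u$ elsewhere. For $n\in J$, the points $u$ and $w$ agree on $F(x_n)$, so $|\hat z(u)-\hat z(w)|\le1/4$. Hence $|\hat z(u)-\hat z(v)|<1/3$. Any $n\in J$ is therefore as required.
\end{proof}

Fix pairwise distinct points $a_0,e_0,a_1,e_1,\dots$ of $Y$. For $w\in2^m$, put
\[
W_w=\{x\in G: x(a_i)\in O_{w(i)}\text{ and }x(e_i)\in O_0\text{ for }i<m,\ x(e_m)\in O_1\}.
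\]
These sets are non-empty, open and pairwise disjoint. Player $\A$ opens with $W_\emptyset$. Given $x\in W_w$, he picks $j>i\ge|w|$ such that $a_i$ and $a_j$ agree on $F(x)$. He then plays $W_{w'}$, where $w'$ extends $w$, $w'(i)=0$ and $w'(j)=1$. Since $x$ determines $w$, this strategy is stationary.

Suppose that the replies $x_n$ of $\B$ accumulate at $z$. For each $n$, the indices $i,j$ chosen after $x_n$ satisfy $\hat z(a_i)\le1/3$ and $\hat z(a_j)\ge2/3$, because all later replies obey $w'$. This contradicts Claim~\ref{osc}. So $\A$ wins $\Sp(G)$.
\end{proof}

\section{An $\omega$-bounded group on which Player $\A$ wins}\label{sec:bounded}

A space is {\em $\omega$-bounded\/} if its countable subsets have compact closures. Every $\omega$-bounded group is \ssp\ \cite[Theorem 5.3]{DS1}. Question 10.3 of \cite{DS} asks whether such a group satisfies $(A_1)$ for $\Ssp$. A gliding hump argument shows that even $(A_4)$ can fail.

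\begin{theorem}
There is an $\omega$-bounded Boolean group $G$ such that $\A$ has a stationary winning strategy in $\Ssp(G)$.
\end{theorem}
\begin{proof}
Regard $\mathcal P(\omega_1)$ as a group under symmetric difference. For $\alpha<\omega_1$, let $G_\alpha$ be the set of homomorphisms $\mu:\mathcal P(\omega_1)\to\mathbb Z_2$ such that $\mu(A)=\mu(A\cap\alpha)$ for all $A$. These sets form an increasing chain of compact subgroups of $\mathbb Z_2^{\mathcal P(\omega_1)}$, so $G=\bigcup_{\alpha<\omega_1}G_\alpha$ is $\omega$-bounded. Let $r(\mu)$ be the least $\alpha$ with $\mu\in G_\alpha$. Player $\A$ opens with $G$ and answers $\mu$ with the non-empty open set $\{\nu\in G:\nu(\{r(\mu)\})=1\}$.

If $(\mu_n)$ is the sequence of replies, then the ordinals $r(\mu_n)$ strictly increase. Let $1\le n_0<n_1<\cdots$, and put $\gamma_k=r(\mu_{n_k-1})$. Then $\mu_{n_k}(\{\gamma_k\})=1$, and $\gamma_j\ge r(\mu_{n_k})$ for $j>k$. Define $A\subseteq\{\gamma_k:k\in\omega\}$ by deciding recursively whether $\gamma_k\in A$, so that
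\[
\mu_{n_k}(A\cap\{\gamma_0,\dots,\gamma_k\})=k\bmod2.
\]
Then $\mu_{n_k}(A)=k\bmod2$ for all $k$, so $(\mu_{n_k})$ does not converge.
\end{proof}

\section{Cardinalities of groups on which Player $\B$ wins}\label{sec:card}

Question 10.4 of \cite{DS} asks whether an Abelian group admitting a pseudocompact group topology admits a group topology satisfying $(A_1)$ for $\Ssp$, or at least for $\Sp$. We show that already $(A_2)$ imposes a restriction on the cardinality.

\begin{theorem}\label{card}
Let $\lambda$ be an uncountable strong limit cardinal of countable cofinality, and let $X$ be a dense subspace of $\{0,1\}^\kappa$, where $\kappa\ge\lambda$. If $\B$ has a winning strategy in $\Sp(X)$, then $|X|\ge2^\lambda$.
\end{theorem}
\begin{proof}
Choose cardinals $\mu_n$ with supremum $\lambda$ such that $\mu_0\ge2^\cont$ and $\mu_{n+1}\ge2^{\kappa_n}$, where $\kappa_n=(2^{\mu_n})^+$. Fix pairwise disjoint sets $I_n\subseteq\kappa$ with $|I_n|=\kappa_n$, and let $P_n$ be the set of two-element subsets of $I_n$. A function {\em separates\/} a pair if it takes different values on its two elements. Call $A\subseteq P_n$ {\em small\/} if there is a family of at most $\mu_n$ functions $I_n\to2$ such that each pair in $A$ is separated by one of them. A union of $\mu_n$ small subsets of $P_n$ is small. The set $P_n$ is not small, since $\kappa_n>2^{\mu_n}$.

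Let $T=\bigcup_n\prod_{k<n}P_k$. For $s\in T$, an {\em $s$-tree\/} is a set $T'\subseteq T$ of extensions of $s$ that contains $s$, is closed under initial segments of length at least $|s|$, and is such that $\{e:t^\frown e\in T'\}$ is not small for any $t\in T'$. The next claim is a case of the partition theorem of Rubin and Shelah \cite{RS}; we include the proof.

\begin{claim}\label{RS}
Let $T'$ be an $s$-tree and $f:T'\to W$, where $|W|^\omega\le\mu_{|s|}$. Then $T'$ contains an $s$-tree on which $f(t)$ depends only on $|t|$.
\end{claim}
\begin{proof}
For $w\in W^\omega$, define an increasing transfinite sequence of sets $L^w_\alpha\subseteq T'$. Put $t\in L^w_\alpha$ if $f(t)\ne w(|t|)$, or if the set of all $e$ with $t^\frown e\in T'\setminus\bigcup_{\beta<\alpha}L^w_\beta$ is small. The sequence stabilizes at a set $L^w$. The {\em $w$-rank\/} of $t\in L^w$ is the least $\alpha$ with $t\in L^w_\alpha$. If $s\notin L^w$ for some $w$, then the nodes of $T'$ with no initial segment in $L^w$ form the required $s$-tree.

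Suppose that $s\in L^w$ for all $w$. There are at most $\mu_{|s|}$ sequences $w$. So every $t\in T'$ has an immediate successor in $T'$ that has smaller $w$-rank than $t$, simultaneously for all $w$ with $t\in L^w$ and $f(t)=w(|t|)$. Following such successors from $s$, we obtain a branch $b$. If $w(n)=f(b\rs n)$ for all $n\ge|s|$, then the $w$-ranks strictly decrease along $b$, which is impossible.
\end{proof}

For $t\in T$, let $U_t$ be the non-empty open set of all $x\in X$ separating each of the pairs $t(k)$, $k<|t|$. Let $x_t$ be the reply of a fixed winning strategy of $\B$ to the moves $U_{t\rs0},\dots,U_t$.

We recursively select nodes $s$, together with $s$-trees $T_s$, starting with $T_\emptyset=T$. Let $s$ be a selected node of length $k$. For each $e$ with $s^\frown e\in T_s$, apply Claim~\ref{RS} to the part of $T_s$ above $s^\frown e$ and the function $t\mapsto x_t\rs I_k$. This is allowed because $2^{\kappa_k}\le\mu_{k+1}$. We obtain an $s^\frown e$-tree $T_{s^\frown e}\subseteq T_s$ on whose successive levels this function has constant values. Let $Z_{s^\frown e}\subseteq\{0,1\}^{I_k}$ be the set of accumulation points of the sequence of these values. It is non-empty, has size at most $2^\cont$, and each of its members separates $e$.

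Since $\{e:s^\frown e\in T_s\}$ is not small, we can choose from it pairs $e_i$, $i<\mu_k$, such that no member of $\bigcup_{j<i}Z_{s^\frown e_j}$ separates $e_i$. The sets $Z_{s^\frown e_i}$ are then pairwise disjoint. Select the nodes $s^\frown e_i$.

The selected nodes form a tree with $\prod_k\mu_k=\lambda^\omega=2^\lambda$ branches. For each such branch $b$, the sequence $(x_{b\rs n})$ has an accumulation point $z_b\in X$. Since $b\rs n\in T_{b\rs(k+1)}$ for $n>k$, we have $z_b\rs I_k\in Z_{b\rs(k+1)}$ for all $k$. So the map $b\mapsto z_b$ is injective.
\end{proof}

Starting from large cardinals, Gitik and Shelah \cite{GS} constructed a model in which GCH holds below $\aleph_\omega$, $2^{\aleph_\omega}=\aleph_{\omega+2}$, and the cube $\{0,1\}^{\aleph_\omega}$ has a $G_\delta$-dense subset of cardinality $\aleph_{\omega+1}$.

\begin{cor}
In this model, the Boolean group $G$ of cardinality $\aleph_{\omega+1}$ admits a pseudocompact group topology, but no group topology for which $\B$ has a winning strategy in $\Sp(G)$. In particular, $G$ admits no countably pracompact group topology.
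\end{cor}
\begin{proof}
The $G_\delta$-dense set generates a subgroup of $\mathbb Z_2^{\aleph_\omega}$ isomorphic to $G$, and this subgroup is pseudocompact \cite{CR}. Now suppose that $\B$ has a winning strategy in $\Sp(G)$ for some group topology. That topology is pseudocompact, hence precompact \cite{CR}. The completion of $G$ is a compact Boolean group, so it is $\mathbb Z_2^\kappa$ for some $\kappa$. As $2^\kappa\ge\aleph_{\omega+1}$, we have $\kappa\ge\aleph_\omega$. Theorem~\ref{card} gives $|G|\ge\aleph_{\omega+2}$, a contradiction.
\end{proof}

\begin{remark}
Under the Singular Cardinal Hypothesis (SCH), a standard argument gives a positive answer for Boolean groups; compare \cite{DS2}. Let $G$ be an infinite pseudocompact Boolean group. By \cite{vD}, $|G|\ge\cont$ and $|G|$ is not a strong limit cardinal of countable cofinality. Let $\kappa$ be least with $2^\kappa\ge|G|$. If $\kappa<|G|$, then SCH gives $\kappa^\omega\le\max\{\kappa^+,\cont\}\le|G|$. If $\kappa=|G|$, then $\kappa$ is a strong limit of uncountable cofinality, so $\kappa^\omega=|G|$. In both cases, $G$ is isomorphic to a subgroup of $\mathbb Z_2^\kappa$ containing all points with countable support. These points form a dense sequentially compact subspace. Thus, for Boolean groups, both parts of \cite[Question 10.4]{DS} are independent of ZFC, relative to large cardinals.
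\end{remark}

\section{Open questions}\label{sec:open}

Parts (a) and (c) of Theorem~\ref{main} apply to all intermediate properties. For compact spaces, we have settled the five properties of \cite[Example 2.4]{DS}, but not every intermediate one.

\begin{question}
Let $\cS$ be an intermediate property preserved by continuous maps, and suppose that some sequence in a compact space fails to have $\cS$. Are all four arrows of Diagram~1 irreversible for $\OP(X,\cS)$ on compact spaces?
\end{question}

Our results also leave open the following part of \cite[Question 10.4]{DS}.

\begin{question}
Under SCH, does every Abelian group admitting a pseudocompact group topology admit a group topology with a dense relatively sequentially compact subspace?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT} A. Arhangel'skii and M. Tkachenko, {\em Topological Groups and Related Structures}, Atlantis Press, 2008.

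\bibitem{BPS} B. Balcar, J. Pelant and P. Simon, {\em The space of ultrafilters on $N$ covered by nowhere dense sets}, Fund. Math. 110 (1980), 11--24.

\bibitem{Be} A. J. Berner, {\em Spaces with dense conditionally compact subsets}, Proc. Amer. Math. Soc. 81 (1981), 137--142.

\bibitem{Bl} A. Blass, {\em Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{CR} W. W. Comfort and K. A. Ross, {\em Pseudocompactness and uniform continuity in topological groups}, Pacific J. Math. 16 (1966), 483--496.

\bibitem{DS} A. Dorantes-Aldama and D. Shakhmatov, {\em Compactness properties defined by open-point games}, arXiv:1906.02857.

\bibitem{DS1} A. Dorantes-Aldama and D. Shakhmatov, {\em Selective sequential pseudocompactness}, arXiv:1702.02055.

\bibitem{DS2} A. Dorantes-Aldama and D. Shakhmatov, {\em Selectively sequentially pseudocompact group topologies on torsion and torsion-free Abelian groups}, arXiv:1708.06587.

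\bibitem{vD} E. K. van Douwen, {\em The weight of a pseudocompact (homogeneous) space whose cardinality has countable cofinality}, Proc. Amer. Math. Soc. 80 (1980), 678--682.

\bibitem{GS} M. Gitik and S. Shelah, {\em On densities of box products}, Topology Appl. 88 (1998), 219--237.

\bibitem{R} D. Raghavan, {\em There is a van Douwen MAD family}, Trans. Amer. Math. Soc. 362 (2010), 5879--5891.

\bibitem{RS} M. Rubin and S. Shelah, {\em Combinatorial problems on trees: partitions, $\Delta$-systems and large free subtrees}, Ann. Pure Appl. Logic 33 (1987), 43--81.

\bibitem{Sh} D. B. Shakhmatov, {\em A pseudocompact Tychonoff space all countable subsets of which are closed and $C^*$-embedded}, Topology Appl. 22 (1986), 139--144.

\bibitem{TT} A. H. Tomita and J. Trianon-Fraga, {\em Some pseudocompact-like properties in certain topological groups}, arXiv:2108.13505.

\end{thebibliography}
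\end{document}
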